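\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exm}[thrm]{Example}
\newtheorem{rem}[thrm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathrm U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\m}{^{-1}}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\sst}{\subseteq}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Inverse monoids of cohomological dimension one]{Inverse monoids of cohomological dimension one\\ and the failure of the Stallings--Swan theorem}
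\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely presented inverse monoid of Lausch cohomological dimension one which is not $E$-unitary. All of its idempotent-separating extensions with commutative kernel split, but its $E$-unitary cover does not, so the Stallings--Swan theorem fails for inverse monoids. Its geometric dimension is three, the largest value possible. The same dimensions are attained by a finitely presented left cancellative monoid, and we determine all the ways in which the two dimensions of a monoid can differ. We also prove that a finite inverse semigroup embeds in an inverse monoid of cohomological dimension one if and only if its subgroups are trivial.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A group has cohomological dimension at most one exactly when all of its extensions with abelian kernel split, and it is free exactly when all of its extensions split. The theorem of Stallings~\cite{Stallings} and Swan~\cite{Swan} says that these conditions are equivalent. Combined with the work of Eilenberg and Ganea~\cite{EG}, it shows that the cohomological dimension $\cd$ and the geometric dimension $\gd$ of a group agree unless $(\cd,\gd)=(2,3)$. This last pair occurs for proper actions~\cite{BLN}, and a group realizing it was recently announced in~\cite{OpenAI}. For cancellative monoids, Mitchell~\cite{Mitchell} conjectured that dimension one characterizes the free products of a free group and a free monoid. Novikov disproved this, but showed that every cancellative semigroup of dimension one embeds in a free group~\cite{Novikov98}; see also his survey~\cite{NovikovSurvey}. The geometric dimension of a monoid was introduced by Gray and Steinberg~\cite{GS}.

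The cohomology which governs idempotent-separating extensions of inverse semigroups is due to Lausch~\cite{Lausch}, and Loganathan~\cite{Loganathan} identified it with the cohomology of a small category. The inverse monoids of dimension zero are the semilattices. Gilbert~\cite{Gilbert} gave a new proof of this fact and showed that arboreal inverse monoids, whose Sch\"utzenberger graphs are trees, have dimension at most one. Related examples of dimension one were found by Steinberg~\cite{Steinberg} among ample groupoids, and by Krakulli and Pasku~\cite{KP} for the Eilenberg--Mac Lane cohomology of inverse monoids. In their interpretation of $H^3$ by crossed module extensions, Dokuchaev, Khrypchenko and Makuta~\cite{DKM} replace a free presentation of a group by the \textit{$E$-unitary cover through a free group} of McAlister and Reilly~\cite{MR}. Whichever inverse monoids one decides to call free, their extensions, and this cover in particular, should split. The Stallings--Swan problem for inverse monoids therefore has a form which does not depend on that decision: \textit{if all extensions of $T$ with commutative kernel split, must every extension of $T$ split?}

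We show that the answer is negative, even for finitely presented $T$. After the preliminaries, we prove in Section~\ref{sec-env} that a small category of dimension at most one generates inverse monoids of dimension at most one. In Section~\ref{sec-finite} this gives a single countable inverse monoid of dimension one containing every finite inverse semigroup with trivial subgroups (Theorem~\ref{thm-finite}). By contrast, if all extensions of $T$ split, then its finite inverse subsemigroups are semilattices. Section~\ref{sec-M} contains the main construction. It is a left cancellative monoid $M$ with six generators and twelve relations, which is not right cancellative, and whose augmentation ideal is nevertheless a free right module of rank two. In Section~\ref{sec-GR} we use unitary representations to obtain an obstruction to the existence of contractible $2$-complexes. The main result is Theorem~\ref{thm-main} in Section~\ref{sec-main}: the finitely presented inverse monoid $T_M$ generated by $M$ has a non-split extension, and both $M$ and $T_M$ have $\cd=1$ and $\gd=3$. We deduce that the pairs of distinct positive dimensions $(\cd,\gd)$ of monoids are exactly $(1,2)$, $(1,3)$ and $(2,3)$.

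Two ideas come from earlier work. The first is Isbell's theorem~\cite{Isbell} (see also~\cite{IM}) that colimits of abelian groups over the category of finite ordinals and order-preserving injections are exact. It implies that this category, which has infinitely many objects, has cohomological dimension at most one. Section~\ref{sec-finite} proves the corresponding statement for a larger class of finite structures. The relations of $M$ are modelled on the smallest instance of Isbell's theorem, and the new point there is that this one instance can be made to reproduce itself along a binary tree. The second idea is the degree argument of Gerstenhaber and Rothaus~\cite{GR} for solving equations in unitary groups, which we adapt to unknowns whose values are prescribed on subspaces.

\section{Preliminaries}\label{sec-prelim}

We refer to~\cite{Lawson} for inverse semigroups. An inverse semigroup $T$ with semilattice of idempotents $E(T)$ is \textit{$E$-unitary} if $te=e$ with $e\in E(T)$ implies $t\in E(T)$. Inverse monoids are presented as quotients of free inverse monoids.

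By an \textit{extension} of $T$ we mean a surjective homomorphism of inverse semigroups $\pi:S\to T$ which is injective on idempotents. We identify $E(S)$ with $E(T)$, and note that $S$ is a monoid if $T$ is. The \textit{kernel} $K=\pi\m(E(T))$ is a semilattice of groups $K_e=\pi\m(e)$, so its idempotents are central in it. If $\pi(s)=\pi(s')$, then $s'=sk$ for a unique $k\in K_{s\m s}$. The extension \textit{splits} if $\pi\rho=\id$ for some homomorphism $\rho:T\to S$.

Let $C$ be a small category, with $C(c,d)$ the set of morphisms from $c$ to $d$. In a product $gh$ the morphism $h$ is applied first. We call $C$ \textit{left cancellative} if $gh=gh'$ implies $h=h'$. A \textit{$C$-module} is a contravariant functor $A$ from $C$ to abelian groups, and we write $a\cdot g$ for $A(g)(a)$. A module is \textit{free} if it is a direct sum of modules $\Z C(-,c)$. One puts $H^n(C,A)=\Ext^n(\Z,A)$, where $\Z$ is the constant module. These groups are computed by the standard complex, in which an $n$-cochain assigns an element of $A(\dom g_n)$ to each composable sequence $(g_1,\dots,g_n)$. The \textit{cohomological dimension} $\cd C$ is the projective dimension of $\Z$. For a monoid, viewed as a category with one object, this is the usual right cohomological dimension.

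\begin{defn}
Let $T$ be an inverse monoid. The category $L(T)$ has $E(T)$ as its set of objects. A morphism $f\to e$ is a pair $(e,t)$ with $t\in T$, $t\m t=f$ and $tt\m\le e$, and $(e,t)(f,s)=(e,ts)$.
\end{defn}

The category $L(T)$ is left cancellative, and the automorphism group of $e$ is the maximal subgroup of $T$ at $e$.

\begin{thrm}[\cite{Lausch,Loganathan}]\label{thm-LL}
Let $T$ be an inverse monoid. The category of $T$-modules in the sense of Lausch is equivalent to the category of $L(T)$-modules, and the Lausch group $H^n(T,A)$ is isomorphic to $H^n(L(T),A)$. The group $H^2(T,A)$ classifies the extensions of $T$ with kernel $A$ which induce the given module structure, and an extension splits if and only if its class is zero.
\end{thrm}

For $n\ge2$ these are also the groups denoted by $H^n(T^1,A^1)$ in~\cite{DKM}.

\begin{defn}[cf.~\cite{DL}]
A \textit{free $C$-complex} is a contravariant functor $X$ from $C$ to spaces, built in order of increasing dimension by attaching free cells $\s=C(-,c_\s)\times D^n$. It is \textit{contractible} if each space $X(c)$ is contractible. The \textit{geometric dimension} $\gd C$ is the least dimension of a contractible free $C$-complex.
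\end{defn}

To attach the free $n$-cell $\s$ is the same as to give a map from $S^{n-1}$ to the $(n-1)$-skeleton of $X(c_\s)$. Each $X(c)$ is a CW complex whose cells are the pairs $(\s,g)$ with $g\in C(c,c_\s)$, and a morphism $u$ sends $(\s,g)$ to $(\s,gu)$. The cellular chains form a complex $C_*(X)$ of free $C$-modules. It resolves $\Z$ if $X$ is contractible, so $\cd C\le\gd C$. For monoids, Gray and Steinberg~\cite{GS} also allow cells generated by idempotents. This makes no difference for a left cancellative monoid, whose only idempotent is $1$.

For an inverse monoid $T$ we always put
\[
\cd T=\cd L(T),\qquad \gd T=\gd L(T).
\]
These are the classical dimensions when $T$ is a group. By Theorem~\ref{thm-LL}, $\cd T\le1$ if and only if every extension of $T$ with commutative kernel splits.

\begin{exm}\label{exm-Sch}
A presentation of an inverse monoid $T$ determines a free $L(T)$-complex of dimension at most two. It has a free vertex with $c_\s=1$, a free edge with $c_\s=x\m x$ for each generator $x$, and a free $2$-cell with $c_\s=w\m w$ for each relation $w=w'$. Its values are the Sch\"utzenberger complexes of the presentation.
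\end{exm}

\begin{rem}\label{rem-H1}
If there is a non-zero homomorphism $\chi:T\to\Z$, then $H^1(L(T),\Z)\ne0$, and hence $\cd T\ge1$. Indeed, $(e,t)\mapsto\chi(t)$ is a $1$-cocycle, whereas a coboundary takes equal values on the parallel morphisms $(1,t)$ and $(1,t\m t)$.
\end{rem}

The argument of Eilenberg and Ganea~\cite{EG} applies to any small category.

\begin{lem}\label{lem-EG}
We have $\gd C\le\max\{3,\cd C\}$.
\end{lem}
\begin{proof}
Let $n=\max\{3,\cd C\}$ be finite. Start with one free vertex for each object. For $k=0,\dots,n-2$ in turn, attach free $(k+1)$-cells along all maps from $S^k$ to the spaces constructed so far. We obtain a free complex $X$ of dimension $n-1$ whose values are $(n-2)$-connected. Since $\cd C\le n$, the module $H_{n-1}(X)$ is projective. By the Eilenberg swindle its direct sum with a suitable free module is free. After attaching free $(n-1)$-cells along constant maps, we may therefore assume that $H_{n-1}(X)$ is free. As $n-1\ge2$, the Hurewicz theorem represents each element of a basis by a map $S^{n-1}\to X(c)$. Attaching free $n$-cells along these maps makes every value simply connected and acyclic, hence contractible.
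\end{proof}

\section{From small categories to inverse monoids}\label{sec-env}

\begin{defn}
For a small category $C$, let $I(C)$ be the inverse monoid with a generator $[g]$ for each morphism $g$ of $C$, and with relations
\[
[g][h]=[gh]\ \text{ whenever $gh$ is defined},\qquad [g]\m[g]=[1_{\dom g}].
\]
An \textit{envelope} of $C$ is a quotient of $I(C)$ by a congruence generated by pairs of idempotents.
\end{defn}

\begin{prop}\label{prop-env}
If $\cd C\le1$ and $T$ is an envelope of $C$, then $\cd T\le1$.
\end{prop}
\begin{proof}
Let $\pi:S\to T$ be an extension with commutative kernel $K$. Denote by $e_c\in E(T)$ the image of $[1_c]$. For each $g:c\to d$ choose $\hat g\in S$ over the image of $[g]$. Then $\hat g\m\hat g=e_c$ and $\hat g\hat g\m\le e_d$. Put
\[
A(c)=K_{e_c},\qquad a\cdot g=\hat g\m a\hat g\quad(a\in A(d)).
\]
Since idempotents are central in $K$, the map $a\mapsto a\cdot g$ is a homomorphism $A(d)\to A(c)$, and $a\hat g=\hat g(a\cdot g)$. Since $A(c)$ is commutative, this map does not depend on the choice of $\hat g$. It follows that $A$ is a $C$-module.

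For composable $g,h$ there is a unique $z(g,h)\in A(\dom h)$ with $\hat g\hat h=\widehat{gh}\,z(g,h)$. Computing $\hat g\hat h\hat k$ in two ways, we get
\[
z(gh,k)\,(z(g,h)\cdot k)=z(g,hk)\,z(h,k).
\]
Thus $z$ is a $2$-cocycle. As $H^2(C,A)=0$, there is a $1$-cochain $b$ with $z(g,h)=(b(g)\cdot h)\,b(h)\,b(gh)\m$. The elements $\tilde g=\hat g\,b(g)\m$ satisfy
\[
\tilde g\tilde h=\hat g\hat h\,(b(g)\cdot h)\m b(h)\m=\widehat{gh}\,b(gh)\m=\widetilde{gh}.
\]
In particular $\tilde1_c$ is idempotent, so $\tilde1_c=e_c=\tilde g\m\tilde g$ whenever $c=\dom g$. Hence $[g]\mapsto\tilde g$ defines a homomorphism $\rho:I(C)\to S$ such that $\pi\rho$ is the quotient map. If two idempotents of $I(C)$ have the same image in $T$, then they have the same image under $\rho$, because $\pi$ separates idempotents. So $\rho$ factors through $T$ and splits $\pi$.
\end{proof}

The next lemma shows that a non-split extension in dimension one must have a kernel which is far from commutative.

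\begin{lem}\label{lem-solv}
Let $\cd T\le1$. Then every extension of $T$ whose kernel consists of solvable groups of bounded derived length splits.
\end{lem}
\begin{proof}
Let $K$ be the kernel of $S\to T$, and let $K'$ be the union of the commutator subgroups of the groups $K_e$. Then $K'$ is a subsemigroup closed under conjugation in $S$, so it is the kernel of an idempotent-separating quotient $S\to S/K'$. The extension $S/K'\to T$ has commutative kernel, and thus has a splitting $\rho$. The preimage of $\rho(T)$ in $S$ is an extension of $T$ with kernel $K'$, and we use induction on the derived length.
\end{proof}

Let $T$ be generated by a set $X$, and let $FG(X)$ be the free group on $X$. The inverse submonoid $S$ of $T\times FG(X)$ generated by the pairs $(x,x)$, together with the first projection, is an extension of $T$. This is the \textit{$E$-unitary cover of $T$ through $FG(X)$}, see~\cite{MR}.

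\begin{lem}\label{lem-cover}
If this cover splits, then $T$ is $E$-unitary and every finite inverse subsemigroup of $T$ is a semilattice.
\end{lem}
\begin{proof}
A splitting has the form $t\mapsto(t,\chi(t))$ for a homomorphism $\chi:T\to FG(X)$. If $\chi(t)=1$, then $t$ is the value of a word which is trivial in $FG(X)$, so $t$ is idempotent. It remains to observe that $\chi(t)=1$ if $te=e$ for some $e$, and also if $t$ lies in a finite subsemigroup.
\end{proof}

\section{Finite inverse semigroups in dimension one}\label{sec-finite}

\subsection{A category of rigid structures}

In this section a \textit{structure} is a set together with a linear order $<_D$ on each of its finite subsets $D$. No compatibility between these orders is required. An \textit{embedding} is an injection $\f$ which carries $<_D$ to $<_{\f(D)}$ for every $D$. There is at most one isomorphism between two finite structures.

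Two structures can be amalgamated over a common substructure, since the orders on the new subsets may be chosen arbitrarily. Iterating this, we obtain a countable structure $W$ with the following \textit{extension property}: if $F\sst W$ is finite and $F'$ is a finite structure containing $F$ as a substructure, then the inclusion of $F$ extends to an embedding $F'\to W$. Let $\K$ be the category whose objects are the finite subsets of $W$ and whose morphisms are all embeddings between them.

For an object $B$, let $V(B)$ be the free abelian group on the embeddings $B\to W$. Composition makes $V$ a $\K$-module. For $D\sst B$ we write $\nu\mapsto\nu|_D$ for the restriction map $V(B)\to V(D)$, and we put
\[
Z(B)=\{\nu\in V(B)\mid \nu|_D=0\text{ for all }D\subsetneq B\}.
\]
The \textit{terms} of $\nu$ are the embeddings occurring in it with non-zero coefficient. We call $\nu$ \textit{partite} if $\f(a)=\psi(b)$ implies $a=b$, for all terms $\f,\psi$ of $\nu$.

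\begin{lem}\label{lem-fresh}
Let $D\sst B$, let $\nu\in V(D)$ be partite and let $F\sst W$ be finite. Then there is an injection $x:B\to W\setminus F$ such that, for every term $\f$ of $\nu$ and every $D'\sst D$, the map equal to $\f$ on $D'$ and to $x$ on $B\setminus D'$ is an embedding.
\end{lem}
\begin{proof}
Enlarge $F$ so that it contains the images of all the terms, and let $F'$ be obtained from $F$ by adding new points $x(a)$, $a\in B$. Consider a subset of $F'$ of the form $\f(D_1)\cup x(D_2)$, where $\f$ is a term and $D_1\sst D$, $D_2\sst B$ are disjoint. Since $\nu$ is partite, this subset determines $D_1$, $D_2$ and its bijection with $D_1\cup D_2$. Give it the order corresponding to $<_{D_1\cup D_2}$. For $D_2=\emptyset$ this is the order it already has. Order the remaining new subsets arbitrarily and apply the extension property.
\end{proof}

\begin{lem}\label{lem-partite}
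The group $Z(B)$ is generated by its partite elements.
\end{lem}
\begin{proof}
Take an element of $Z(B)$, and call a point of $W$ \textit{old} if it lies in the image of one of its terms. We keep this meaning of ``old'' fixed and subtract partite elements of $Z(B)$ one at a time. The current element $\nu$ will always satisfy
\begin{equation}\label{eq-inv}
\text{if $\psi,\psi'$ are terms of $\nu$ and the point $\psi(a)=\psi'(b)$ is not old, then $a=b$.}
\end{equation}
Let $k$ be the largest number of old values taken by a term of $\nu$. If $\nu=0$ or $k=0$, then $\nu$ is partite and we are done. Otherwise choose a term with $k$ old values, let $D$ be the set on which it takes them, and let $\f$ be its restriction to $D$. Let $\nu_\f$ be the part of $\nu$ consisting of all terms extending $\f$. By the maximality of $k$ these terms take no old values outside $D$, so $\nu_\f$ is partite by~\eqref{eq-inv}. For $a\in B\setminus D$, the restriction of $\nu_\f$ to $B\setminus\{a\}$ is the part of $\nu|_{B\setminus\{a\}}$ supported on the extensions of $\f$. Hence it is zero.

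Apply Lemma~\ref{lem-fresh} to $\nu_\f\in V(B)$, with $F$ containing the old points and the images of the terms of $\nu$. For $D'\sst D$ let $\nu_\f^{D'}\in V(B)$ be obtained from $\nu_\f$ by changing the values of each term on $D'$ to those of $x$. The element
\[
\theta=\sum_{D'\sst D}(-1)^{|D'|}\nu_\f^{D'}
\]
is partite. Its restriction to $B\setminus\{a\}$ is zero for every $a$: the summands cancel in pairs if $a\in D$, and each of them restricts to zero if $a\notin D$. So $\theta\in Z(B)$. Passing from $\nu$ to $\nu-\theta$ preserves~\eqref{eq-inv}, removes the terms of $\nu_\f$, and introduces only terms with fewer than $k$ old values. After finitely many steps $k$ decreases, so the process terminates.
\end{proof}

\begin{lem}\label{lem-extend}
Let $D\sst B$ and $\nu\in Z(D)$. Then there is $\mu\in V(B)$ such that $\mu|_D=\nu$ and $\mu|_{D'}=0$ for every $D'\sst B$ which does not contain $D$.
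\end{lem}
\begin{proof}
By Lemma~\ref{lem-partite} we may assume that $\nu$ is partite. Take $x$ as in Lemma~\ref{lem-fresh}, and obtain $\mu$ by extending every term of $\nu$ by $x$ on $B\setminus D$. Then $\mu|_{D'}$ is obtained in the same way from $\nu|_{D\cap D'}$, which is zero unless $D\sst D'$.
\end{proof}

\begin{prop}\label{prop-K}
We have $\cd\K\le1$.
\end{prop}
\begin{proof}
Write $W$ as an increasing union of finite sets $W_n$. Then $V$ is the union of the free modules $V_n=\Z\K(-,W_n)$, so there is an exact sequence $0\to\bigoplus_nV_n\to\bigoplus_nV_n\to V\to0$. It suffices to show that the augmentation $V\to\Z$, given by restriction to $V(\emptyset)=\Z$, has a section. That is, we need elements $\mu_B\in V(B)$ with $\mu_\emptyset=1$ and $\mu_B\cdot g=\mu_D$ for every embedding $g:D\to B$.

Suppose that they have been constructed for objects of size less than $n$, where $n\ge1$. Choose one object $B$ in each isomorphism class of size $n$, and list its proper subsets in order of non-decreasing size. Starting with $\mu=0\in V(B)$, we go through the list. When we reach $D$, assume that $\mu|_{D'}=\mu_{D'}$ for all earlier $D'$. Then $\mu_D-\mu|_D\in Z(D)$. No earlier subset contains $D$, so by Lemma~\ref{lem-extend} we can change $\mu$ to achieve $\mu|_D=\mu_D$ while keeping the earlier equalities. Let $\mu_B$ be the final value of $\mu$, and transport it to the objects isomorphic to $B$ along the unique isomorphisms. The required compatibility holds for isomorphisms and for inclusions, hence for all embeddings.
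\end{proof}

\subsection{The embedding theorem}

For $D\sst B$ in $\K$, let $\iota_D:D\to B$ be the inclusion and put $\varepsilon_D=[\iota_D][\iota_D]\m$, omitting $B$ from the notation. Let $T_\K$ be the envelope of $\K$ defined by the relations $\varepsilon_D\varepsilon_{D'}=\varepsilon_{D\cap D'}$, for all objects $B$ and all $D,D'\sst B$.

\begin{lem}\label{lem-paut}
For every object $B$, the inverse semigroup of isomorphisms between substructures of $B$ embeds in $T_\K$.
\end{lem}
\begin{proof}
For an isomorphism $\alpha:D\to D'$ between substructures of $B$, put $\kappa(\alpha)=[\iota_{D'}][\alpha][\iota_D]\m$. The relations of $I(\K)$ give
\[
\kappa(\alpha)\m=\kappa(\alpha\m),\qquad \kappa(\alpha)\varepsilon_{D_1}=\kappa(\alpha|_{D_1})\ \text{ for }D_1\sst D.
\]
They also give $\kappa(\alpha)\kappa(\beta)=\kappa(\alpha\beta)$ when the range of $\beta$ is $D$. If $\beta$ has an arbitrary range $R$, then
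\[
\kappa(\alpha)\kappa(\beta)=\kappa(\alpha)\varepsilon_D\varepsilon_R\kappa(\beta)=\big(\kappa(\alpha)\varepsilon_{D\cap R}\big)\big(\varepsilon_{D\cap R}\kappa(\beta)\big),
\]
which reduces to the previous case. So $\kappa$ is a homomorphism. Now $T_\K$ acts by partial bijections on the disjoint union of the objects of $\K$, with $[g]$ acting as $g$. The element $\kappa(\alpha)$ acts as $\alpha$ on the copy of $B$, so $\kappa$ is injective.
\end{proof}

\begin{thrm}\label{thm-finite}
The inverse monoid $T_\K$ is countable and has cohomological dimension one. For a finite inverse semigroup $S$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item all subgroups of $S$ are trivial;
\item $S$ embeds in $T_\K$;
\item $S$ embeds in an inverse monoid of cohomological dimension one.
\end{enumerate}
\end{thrm}
\begin{proof}
The category $\K$ is countable, and $\cd T_\K\le1$ by Propositions~\ref{prop-K} and~\ref{prop-env}. Sending $[g]$ to $|B|-|D|$ for $g:D\to B$ defines a non-zero homomorphism to $\Z$, so $\cd T_\K=1$ by Remark~\ref{rem-H1}. In particular (ii) implies (iii).

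Let $\cd T=1$ and let $G$ be the maximal subgroup of $T$ at $e$. It acts freely on each set $L(T)(e,f)$. Evaluation at $e$ therefore takes a projective resolution of $\Z$ over $L(T)$ to one over $\Z G$. So $\cd G\le1$, and $G$ is torsion-free. Thus (iii) implies (i).

Assume (i), and let $S$ act faithfully by partial bijections on a finite set $B$. Call $D,D'\sst B$ equivalent if some $s\in S^1$ is defined on $D$ and maps it onto $D'$. For each $s$ we have $s^n=s^{n+1}$ when $n$ is large, so an element mapping $D$ onto itself fixes it pointwise. Hence the bijection $D\to D'$ does not depend on $s$. Order one subset in each equivalence class arbitrarily and transport the order to the others. Then $B$ is a structure, which we may regard as an object of $\K$, and $S$ acts by isomorphisms between its substructures. Lemma~\ref{lem-paut} gives (ii).
\end{proof}

\section{A finitely presented example}\label{sec-M}

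By Lemma~\ref{lem-cover}, the monoid $T_\K$ already has a non-split extension. Its construction uses structures of unbounded size. In this section we obtain the same effect from finitely many relations.

\begin{defn}
Let $M$ be the monoid with generators $p_1,q_1,r_1,p_2,q_2,r_2$ and, for $i=1,2$, relations
\begin{equation}\label{eq-rel}
\begin{aligned}
p_1q_i&=q_1q_i,&\qquad p_1r_i&=r_1q_i,&\qquad q_1r_i&=r_1r_i,\\
p_2p_i&=q_2p_i,&\qquad p_2q_i&=r_2p_i,&\qquad q_2q_i&=r_2q_i.
\end{aligned}
\end{equation}
Let $T_M$ be the inverse monoid with the same generators, the relations~\eqref{eq-rel}, and the relations $s\m s=1$ for the six generators $s$.
\end{defn}

The relations~\eqref{eq-rel} preserve length. So elements of $M$ have a length, there are finitely many of each length, and the generators are distinct. As $p_1q_1=q_1q_1$, the monoid $M$ is not right cancellative.

\begin{defn}
Let the six generators act on the left on a set, and let $j\in\{1,2\}$. An ordered pair $(u,v)$ of points, possibly equal, is a \textit{$j$-pair} if
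\begin{equation}\label{eq-pair}
p_ju=q_ju,\qquad p_jv=r_ju,\qquad q_jv=r_jv.
\end{equation}
\end{defn}

These are the coincidences between the three order-preserving injections of $\{u<v\}$ into $\{0<1<2\}$. The relations~\eqref{eq-rel} say that, in $M$,
\begin{equation}\label{eq-basic}
\text{$(q_i,r_i)$ is a $1$-pair and $(p_i,q_i)$ is a $2$-pair, for $i=1,2$.}
\end{equation}
We call these four pairs \textit{basic}.

\subsection{Left cancellation}

\begin{prop}\label{prop-canc}
The monoid $M$ is left cancellative.
\end{prop}
\begin{proof}
We construct a set $\Omega=\bigsqcup_{n\ge0}\Omega_n$ on which each generator acts by maps $\Omega_n\to\Omega_{n+1}$. For $j=1,2$ the set $\Omega_n$ will be partitioned into \textit{$j$-blocks}. A block is of one of three kinds: a \textit{free point} $u$, an \textit{arrow} $(u,v)$ consisting of two distinct points, or a \textit{loop} $(u,u)$ consisting of one point.

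Let $\Omega_0=\{o\}$, where $o$ is a free point for both values of $j$. Given $\Omega_n$, let $\Omega_{n+1}$ be the disjoint union of the following sets, one for each $j$ and each $j$-block of $\Omega_n$. The names of the new points define the action.

\textbf{Case 1.} The block is a free point $u$. We take three points $p_ju$, $q_ju$, $r_ju$. Their $1$-blocks are the arrow $(q_ju,r_ju)$ and the free point $p_ju$. Their $2$-blocks are the arrow $(p_ju,q_ju)$ and the free point $r_ju$.

\textbf{Case 2.} The block is an arrow $(u,v)$. We take three points
\[
w_0=p_ju=q_ju,\qquad w_1=p_jv=r_ju,\qquad w_2=q_jv=r_jv.
\]
Their $1$-blocks are the arrow $(w_0,w_1)$ and the loop $(w_2,w_2)$. Their $2$-blocks are the loop $(w_0,w_0)$ and the arrow $(w_1,w_2)$.

\textbf{Case 3.} The block is a loop $(u,u)$. We take one point $w=p_ju=q_ju=r_ju$. The loop $(w,w)$ is both a $1$-block and a $2$-block.

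Inspecting the three cases, we see the following.
\begin{enumerate}[label=(\alph*)]
\item Each generator acts injectively on $\Omega$.
\item Each $j$-block which is an arrow or a loop is a $j$-pair. The equalities~\eqref{eq-pair} for these blocks are the only coincidences among the points $s\omega$, where $s$ is a generator and $\omega\in\Omega$.
\item The arrows and loops among the $1$-blocks are exactly the pairs $(q_i\omega,r_i\omega)$, and those among the $2$-blocks are exactly the pairs $(p_i\omega,q_i\omega)$, where $i\in\{1,2\}$ and $\omega\in\Omega$.
\end{enumerate}
By (b) and (c), the relations~\eqref{eq-rel} hold at every point, so $M$ acts on $\Omega$.

We define $\psi:\Omega\to M$ level by level by $\psi(o)=1$ and $\psi(s\omega)=s\psi(\omega)$. Suppose that this has been done up to $\Omega_n$, and let $(u,v)$ be an arrow or a loop among the $j$-blocks of $\Omega_n$. By (c), the pair $(\psi(u),\psi(v))$ is a right multiple of a basic $j$-pair, so it is a $j$-pair in $M$. By (b), $\psi$ is therefore well defined on $\Omega_{n+1}$.

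We have $\psi(mo)=m$ for all $m\in M$. If $sm=sm'$ for a generator $s$, then $mo=m'o$ by (a), and hence $m=m'$.
\end{proof}

\subsection{The augmentation ideal}

Put $y_j=p_j-q_j+r_j\in\Z M$. This element has augmentation $1$. For a $j$-pair $(u,v)$ in $M$ we have $y_ju=r_ju=p_jv=y_jv$, so
\begin{equation}\label{eq-y}
(1-y_j)(v-u)=v-u.
\end{equation}

\begin{prop}\label{prop-free}
The augmentation ideal $J$ of $\Z M$ is a free right $\Z M$-module with basis $1-y_1$, $1-y_2$. In particular, $\cd M=1$.
\end{prop}
\begin{proof}
Let $F$ be the free right $\Z M$-module with basis $b_1,b_2$, and define $\partial:F\to J$ by $\partial b_j=1-y_j$. For $i=1,2$ put
\begin{align*}
d(p_i)&=b_i+b_1(r_i-q_i),\\
d(q_i)&=b_i+b_1(r_i-q_i)+b_2(p_i-q_i),\\
d(r_i)&=b_i+b_2(p_i-q_i).
\end{align*}
By~\eqref{eq-basic} and~\eqref{eq-y}, the map $\partial$ sends $b_1(r_i-q_i)$ to $r_i-q_i$ and $b_2(p_i-q_i)$ to $p_i-q_i$. It follows that $\partial d(s)=1-s$ for each generator $s$. These elements generate $J$ as a right ideal, so $\partial$ is surjective.

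Extend $d$ to words in the generators by $d(1)=0$ and $d(ww')=d(w)w'+d(w')$. For every basic $j$-pair $(u,v)$ the definition gives
\[
d(u)-d(v)=b_j(v-u).
\]
Using this together with $(p_j-q_j)u=0$ and $(r_j-q_j)v=0$, we calculate
\begin{align*}
d(p_ju)-d(q_ju)&=b_2(q_j-p_j)u=0,\\
d(q_jv)-d(r_jv)&=b_1(r_j-q_j)v=0,\\
d(p_jv)-d(r_ju)&=\big(b_jv+d(v)\big)-\big(b_ju+d(u)\big)=0.
\end{align*}
Thus $d$ respects the relations~\eqref{eq-rel} and is well defined on $M$.

The elements $1-m$ with $m\ne1$ form a $\Z$-basis of $J$, so there is an additive map $\delta:J\to F$ with $\delta(1-m)=d(m)$. It is $\Z M$-linear, since
\[
\delta((1-m)n)=\delta\big((1-mn)-(1-n)\big)=d(mn)-d(n)=d(m)n.
\]
Finally, $\delta\partial b_j=d(p_j)-d(q_j)+d(r_j)=b_j$, so $\partial$ is injective. Hence $\cd M\le1$. Equality holds because length is a non-zero element of $H^1(M,\Z)$.
\end{proof}

\subsection{From \texorpdfstring{$M$}{M} to \texorpdfstring{$T_M$}{T(M)}}

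\begin{lem}\label{lem-TM}
The natural map $M\to T_M$ is injective, and its image is $\{t\in T_M\mid t\m t=1\}$.
\end{lem}
\begin{proof}
Write $\bar m$ for the image of $m$; clearly $\bar m\m\bar m=1$. By Proposition~\ref{prop-canc}, $T_M$ acts on the set $M$ by partial bijections, each generator acting by left multiplication. Since $\bar m$ sends $1$ to $m$, the map is injective.

We claim that if $t\in T_M$ is defined at $1$ and sends it to $m$, then $t=\bar m$. We use induction on the length of a word representing $t$, the empty word being trivial. Let $t=s^{\pm1}t'$, where $s$ is a generator and $t'$ is represented by a shorter word. Then $t'$ sends $1$ to some $n$, and $t'=\bar n$ by induction. If $t=st'$, then $m=sn$ and $t=\bar m$. If $t=s\m t'$, then $n=sm$ and $t=s\m s\bar m=\bar m$. This proves the claim. An element with $t\m t=1$ is defined everywhere, so the claim applies to it.
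\end{proof}

From now on we regard $M$ as a submonoid of $T_M$.

\begin{prop}\label{prop-TM}
The inverse monoid $T_M$ has cohomological dimension one and is not $E$-unitary.
\end{prop}
\begin{proof}
Comparing presentations, we see that $T_M$ is the envelope of $M$ obtained by identifying the idempotents $[1]$ and $1$ of $I(M)$. So $\cd T_M\le1$ by Propositions~\ref{prop-free} and~\ref{prop-env}. Sending each generator to $1\in\Z$ and applying Remark~\ref{rem-H1}, we get $\cd T_M=1$.

Let $t=q_1p_1\m$ and $m=p_1q_1$. Then $tm=q_1q_1=m$, so $te=e$ for $e=mm\m$. In the action on $M$, the element $t$ sends $p_1$ to $q_1\ne p_1$. Hence $t$ is not idempotent.
\end{proof}

\section{From contractible \texorpdfstring{$2$}{2}-complexes to right cancellation}\label{sec-GR}

\subsection{Immersions of \texorpdfstring{$2$}{2}-complexes}

Here a \textit{$2$-complex} is a graph with oriented edges, together with $2$-cells, each attached along a closed edge path (possibly of length zero) starting at a specified \textit{base vertex}. A map of $2$-complexes takes cells to cells of the same dimension and preserves these data. It is an \textit{immersion} if distinct edges with the same image have distinct initial vertices and distinct terminal vertices, and distinct $2$-cells with the same image have distinct base vertices.

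Let $\f:Y\to Y'$ be an immersion such that each cell $\s$ of $Y'$ has a finite number $k(\s)\ge0$ of preimages. A lift of an edge path is determined by any one of its vertices. Hence $k(\tau)\ge k(\s)$ whenever $\tau$ lies in the boundary of $\s$, and the cells with $k(\s)>l$ form a subcomplex $Y'_l$ of $Y'$.

\begin{lem}\label{lem-GR}
Assume that $H_2(Y',Y'_l;\Q)=0$ for all $l\ge0$. Let $\gamma$ be an edge path in $Y$ such that $\f(\gamma)$ is closed and null-homotopic. Then $\gamma$ is closed.
\end{lem}
\begin{proof}
Choose a finite subcomplex $Z\sst Y'$ in which $\f(\gamma)$ is null-homotopic, and an integer $n$ larger than all values of $k$ on $Z$. For each vertex $v$ of $Z$ choose an orthonormal family of vectors $\xi_{\tilde v}\in\mathbb C^n$, indexed by the vertices $\tilde v$ over $v$.

For an edge $e$ of $Z$, let $P_e$ be the set of $g\in\U(n)$ such that $g\xi_{\tilde v}=\xi_{\tilde w}$ whenever some edge over $e$ goes from $\tilde v$ to $\tilde w$. For a $2$-cell $R$ of $Z$, let $P_R$ be the subgroup of $\U(n)$ fixing $\xi_{\tilde v}$ for the base vertex $\tilde v$ of each $2$-cell over $R$. As $\f$ is an immersion, each $P_\s$ consists of the unitary maps taking one given orthonormal $k(\s)$-frame to another. Thus
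\begin{equation}\label{eq-P}
P_\s=h_\s\,\U(n-k(\s))\,h'_\s\quad\text{for some }h_\s,h'_\s\in\U(n).
\end{equation}

Given $(g_e)\in\prod_eP_e$, define the \textit{holonomy} of an edge path $e_1^{\epsilon_1}\dots e_m^{\epsilon_m}$ in $Z$ to be $g_{e_m}^{\epsilon_m}\dots g_{e_1}^{\epsilon_1}$. If the path has a lift from $\tilde v$ to $\tilde w$, then its holonomy takes $\xi_{\tilde v}$ to $\xi_{\tilde w}$. In particular the holonomy of the attaching path of $R$ lies in $P_R$, and we obtain a continuous map
\[
\Phi:\prod_eP_e\to\prod_RP_R,
\]
where the products are over the edges and the $2$-cells of $Z$. We show that $\Phi$ is surjective.

Recall that $H^*(\U(n);\Q)$ is an exterior algebra on primitive classes $z_1,\dots,z_n$, with $z_i$ of degree $2i-1$. The restrictions of $z_1,\dots,z_m$ to $\U(m)$ are the corresponding generators of its cohomology, and the other $z_i$ restrict to zero. Let $z_{\s,i}$ be the restriction of $z_i$ to $P_\s$. Translations of $\U(n)$ are homotopic to the identity. So by~\eqref{eq-P}, $H^*(P_\s;\Q)$ is the exterior algebra on those $z_{\s,i}$ for which $k(\s)\le n-i$, and $z_{\s,i}=0$ if $k(\s)>n-i$. The pullback of a primitive class along a pointwise product of maps is the sum of its pullbacks along the factors. Therefore
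\begin{equation}\label{eq-Phi}
\Phi^*z_{R,i}=\sum_e[R:e]\,z_{e,i},
\end{equation}
where $[R:e]$ is the coefficient of $e$ in the cellular boundary of $R$.

Fix $i$. The class $z_{\s,i}$ is non-zero exactly when $\s$ is not in $Y'_{n-i}$. Hence the matrix of~\eqref{eq-Phi} is that of the boundary map $C_2(Y',Y'_{n-i};\Q)\to C_1(Y',Y'_{n-i};\Q)$, restricted to the $2$-cells of $Z$. This map is injective by hypothesis, because $Y'$ has no $3$-cells. Letting $i$ vary, we conclude that $\Phi^*$ takes the exterior generators of $H^*(\prod_RP_R;\Q)$ to linearly independent linear combinations of the exterior generators of $H^*(\prod_eP_e;\Q)$. The product of these images is non-zero, so $\Phi^*$ is non-zero on the top class of the closed connected manifold $\prod_RP_R$. A map which misses a point annihilates this class. Thus $\Phi$ is surjective.

Choose $(g_e)$ in the preimage of the identity. Then all attaching paths have trivial holonomy, and hence so does every null-homotopic closed path in $Z$. If $\gamma$ goes from $a$ to $b$, then the holonomy of $\f(\gamma)$ takes $\xi_a$ to $\xi_b$. So $\xi_a=\xi_b$. As $a$ and $b$ lie over the same vertex, this means that $a=b$.
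\end{proof}

\subsection{The obstruction to dimension two}

\begin{prop}\label{prop-obs}
Let $C$ be a left cancellative small category with $\cd C\le1$. Suppose that there is a morphism $u:c'\to c$ such that the maps
\[
C(c,d)\to C(c',d),\qquad h\mapsto hu,
\]
have finite fibres for all objects $d$, and at least one of them is not injective. Then $\gd C=3$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem-EG} we have $\gd C\le3$. Suppose that $X$ is a contractible free $C$-complex of dimension at most two. Changing the attaching map of a free $2$-cell by a homotopy does not change the homotopy type of any value of $X$. We may therefore assume that these maps are edge paths. Then $u$ induces a map of contractible $2$-complexes
\[
\f:Y=X(c)\to Y'=X(c'),\qquad(\s,h)\mapsto(\s,hu).
\]
If the initial, terminal or base vertex of $(\s,1)$ is $(\tau,f)$, then that of $(\s,h)$ is $(\tau,fh)$. By left cancellation this vertex determines $h$, so $\f$ is an immersion. The number of preimages of a cell $(\s,g)$ of $Y'$ is the finite number
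\[
k(g)=|\{h\mid hu=g\}|.
\]
Left cancellation also gives $k(fg)\ge k(g)$ whenever $fg$ is defined.

We have the exact sequence of $C$-modules
\[
0\to C_2(X)\xrightarrow{\partial_2}C_1(X)\xrightarrow{\partial_1}C_0(X)\to\Z\to0.
\]
Since $\cd C\le1$, the image of $\partial_1$ is projective. Hence there is a homomorphism of $C$-modules $\lambda:C_1(X)\to C_2(X)$ with $\lambda\partial_2=\id$. By naturality, $\lambda$ sends an edge $(\tau,g)$ to a linear combination of $2$-cells of the form $(\s,fg)$. As $k(fg)\ge k(g)$, it sends the $1$-chains of $Y'_l$ to $2$-chains of $Y'_l$. It thus induces a left inverse of the boundary map $C_2(Y',Y'_l;\Q)\to C_1(Y',Y'_l;\Q)$, and $H_2(Y',Y'_l;\Q)=0$ for all $l$.

Now let $h_1\ne h_2$ in $C(c,d)$ satisfy $h_1u=h_2u$, and let $(\tau,f)$ be a vertex of $X(d)$. The vertices $(\tau,fh_1)$ and $(\tau,fh_2)$ of $Y$ are distinct and have the same image. They are joined by an edge path $\gamma$, because $Y$ is connected, and $\f(\gamma)$ is null-homotopic, because $Y'$ is simply connected. This contradicts Lemma~\ref{lem-GR}.
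\end{proof}

\section{Cohomological and geometric dimension}\label{sec-main}

Before stating the main theorem we record an elementary example of a smaller gap between the two dimensions.

\begin{lem}\label{lem-N}
The additive monoid $N=\{0,2,3,4,\dots\}$ has $\cd N=1$ and $\gd N=2$.
\end{lem}
\begin{proof}
The first equality is a case of Novikov's theorem~\cite{Novikov90} that non-zero subsemigroups of $\Z$ have dimension one. Directly, let $J$ be the augmentation ideal of $\Z N=\Z[t^2,t^3]$. Then $\frac{t^2}{t-1}J\sst\Z N$ and $1=(1-t^4)+\frac{t^2}{t-1}(t^3-t^2)$. So $J$ is invertible, hence projective, while $H^1(N,\Z)\ne0$.

Let $\Gamma$ be the Cayley graph of $N$ with respect to $2$ and $3$. It is a free $N$-complex, and it maps equivariantly to the ray $[0,\infty)$, linearly on the edges. The ray maps equivariantly to $\Gamma$ by sending $[n,n+1]$ to the path through $n+2$, $n+5$, $n+3$. The composite $\Gamma\to\Gamma$ is equivariant, cellular and null-homotopic. Its mapping telescope is a contractible free $N$-complex of dimension two.

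Suppose that $X$ is a contractible free $N$-complex of dimension at most one. Its cells are pairs $(\s,n)$ with $n\in N$. Allowing all $n\in\Z$ gives a graph $\hat X$ on which $\Z$ acts freely and without inversions. It is the increasing union of the translates of $X$ by $0,-2,-4,\dots$, so it is a tree. The axis of the action is $\Z$-invariant, and thus contains a vertex $(\s,0)$. Then $(\s,1)$ lies on the geodesic between the vertices $(\s,0)$ and $(\s,2)$ of $X$, but does not belong to $X$. So $X$ is disconnected, a contradiction.
\end{proof}

\begin{thrm}\label{thm-main}
The finitely presented inverse monoid $T_M$ and the finitely presented monoid $M$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\cd T_M=1$. Thus $H^n(T_M,A)=0$ for all $n\ge2$ and all $T_M$-modules $A$, and every extension of $T_M$ whose kernel consists of solvable groups of bounded derived length splits.
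\item $T_M$ is not $E$-unitary, and none of its $E$-unitary covers through free groups splits.
\item $\gd T_M=3$. In particular, every presentation of $T_M$, finite or infinite, has a non-contractible Sch\"utzenberger complex.
\item $M$ is left cancellative, does not embed in a group, and has $\cd M=1$ and $\gd M=3$.
\end{enumerate}
\end{thrm}
\begin{proof}
Items (i) and (ii) follow from Proposition~\ref{prop-TM} and Lemmas~\ref{lem-solv} and~\ref{lem-cover}.

Right multiplication by $q_1$ on $M$ raises length by one, so it has finite fibres. It is not injective, since $p_1q_1=q_1q_1$. Hence (iv) follows from Propositions~\ref{prop-canc}, \ref{prop-free} and~\ref{prop-obs}.

For (iii), take the morphism $u=(1,q_1):1\to1$ of $L(T_M)$. By Lemma~\ref{lem-TM}, each set $L(T_M)(1,e)$ is identified with a subset of $M$, which is all of $M$ when $e=1$, and composition with $u$ is right multiplication by $q_1$. So Proposition~\ref{prop-obs} applies again. The statement about presentations follows from Example~\ref{exm-Sch}.
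\end{proof}

\begin{cor}
If a monoid of positive cohomological dimension has $\cd\ne\gd$, then $(\cd,\gd)$ is one of $(1,2)$, $(1,3)$ and $(2,3)$. Each of these pairs is attained by a finitely presented left cancellative monoid. The pairs $(1,3)$ and $(2,3)$ are also attained by finitely presented inverse monoids.
\end{cor}
\begin{proof}
The first statement follows from $\cd\le\gd\le\max\{3,\cd\}$. The pair $(1,2)$ is attained by $N\cong\langle a,b\mid ab=ba,\ a^3=b^2\rangle$, and $(1,3)$ by $M$ and $T_M$.

Let $C$ be $M$ or $L(T_M)$, and note that $L(T_M\times\Z)=L(T_M)\times\Z$. The tensor product of projective resolutions of length one shows that $\cd(C\times\Z)\le2$. Equality holds because $H^2(C\times\Z,\Z)\cong H^1(C,\Z)\ne0$. A free $(C\times\Z)$-complex is also a free $C$-complex, so $\gd(C\times\Z)\ge\gd C=3$, and equality holds by Lemma~\ref{lem-EG}. Thus $M\times\Z$ and $T_M\times\Z$ attain $(2,3)$.
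\end{proof}

\begin{rem}
We have not decided whether the pair $(1,2)$ is attained by an inverse monoid, nor whether the finiteness of the fibres is needed in Proposition~\ref{prop-obs}.
\end{rem}

\end{document}
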